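\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\Q}{{\tt Q}}
\newcommand{\EA}{{\tt EA}}
\newcommand{\Buss}{{\tt S}^1_2}
\newcommand{\IO}{I\Delta_0+\Omega_1}
\newcommand{\ACA}{{\tt ACA}_0}
\newcommand{\AHP}{{\tt AHP}_0}
\newcommand{\ABL}{{\tt ABL}_0}
\newcommand{\DHP}{\Delta^1_1\mbox{-}{\tt HP}_0}
\newcommand{\DBL}{\Delta^1_1\mbox{-}{\tt BL}_0}
\newcommand{\DCA}{\Delta^1_1\mbox{-}{\tt CA}_0}
\newcommand{\SPH}{\Sigma^1_1\mbox{-}{\tt PH}_0}
\newcommand{\SLB}{\Sigma^1_1\mbox{-}{\tt LB}_0}
\newcommand{\SAC}{\Sigma^1_1\mbox{-}{\tt AC}_0}
\newcommand{\PCA}{\Pi^1_1\mbox{-}{\tt CA}_0}
\newcommand{\PHP}{\Pi^1_1\mbox{-}{\tt HP}_0}
\newcommand{\Inf}{\mathrm{Inf}}
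\newcommand{\Con}{\mathrm{Con}}
\newcommand{\leI}{\leq_{\mathrm I}}
\newcommand{\ltI}{<_{\mathrm I}}
\newcommand{\eqI}{\equiv_{\mathrm I}}

\title{The Exact Strength of the Hyperarithmetic Fragments of Hume's Principle and Basic Law~V}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walsh gave upper and lower bounds on the interpretability strength of Hume's Principle and Basic Law~V with $\Delta^1_1$-comprehension or $\Sigma^1_1$-choice. We determine these strengths exactly. With either schema, (i)~Hume's Principle is mutually interpretable with Robinson's $\Q$, and (ii)~Basic Law~V is mutually interpretable with elementary arithmetic $I\Delta_0+\exp$, and so is not interpretable in $\Q$. Further, (iii)~Basic Law~V with $\Sigma^1_1$-choice and Walsh's axiom of infinity is mutually interpretable with $\ACA$. This settles every comparison in Walsh's diagram of the interpretability relation. We also answer his two questions about the provability relation.
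\end{abstract}

\section{Introduction, Definitions, and Statement of Results}

\subsection{Introduction}

By Frege's Theorem, Hume's Principle with full comprehension interprets second-order arithmetic, whereas Basic Law~V with full comprehension is inconsistent. When comprehension is restricted, both principles are consistent, and one may ask how much arithmetic each of them supports.

For Basic Law~V with arithmetical comprehension the answer is Robinson's $\Q$, by work of Heck, Ganea and Visser \cite{Heck,Ganea,Visser09}. Visser also calibrated the ramified theories, whose second level is mutually interpretable with elementary arithmetic. Less is known about the hyperarithmetic fragments. Ferreira and Wehmeier \cite{FW} proved Basic Law~V consistent with $\Delta^1_1$-comprehension, and Cruz-Filipe and Ferreira \cite{CF} later gave a finitistic consistency proof. Walsh \cite[Corollaries 54, 92]{Walsh} proved, in the notation recalled below, that
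\[
\SPH\ltI\ACA \qquad\mbox{and}\qquad \SAC\leI\SLB+\Inf\ltI\PCA .
\]
His sequels \cite{WalshL,WalshP} obtain strong theories by passing to special models or by adding other abstraction principles. To our knowledge the degrees of the fragments themselves have remained open. The purpose of this paper is to identify them.

\subsection{Definition of the Theories}

We use the theories of \cite[Definitions 5, 51]{Walsh}. Their structures have the form $(M,S_1,S_2,\ldots,\#)$ or $(M,S_1,S_2,\ldots,\partial)$, where $S_r\subseteq P(M^r)$ and the operator maps $S_1$ to $M$. \emph{Hume's Principle} says that $\#X=\#Y$ if and only if some bijection $X\to Y$ has its graph in $S_2$. \emph{Basic Law~V} says that $\partial$ is injective. A formula is \emph{arithmetical} if it has no relation quantifiers. We write $R_{\bar x}=\{\bar y:R\bar x\bar y\}$.

The theories $\AHP$ and $\ABL$ consist of the respective principle and arithmetical comprehension, in all arities and with parameters. The theories $\DHP$ and $\DBL$ have $\Delta^1_1$-comprehension instead. The theories $\SPH$ and $\SLB$ extend $\AHP$ and $\ABL$ by the \emph{$\Sigma^1_1$-choice schema}
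\[
\forall\bar x\,\exists P\,\varphi(\bar x,P)\rightarrow\exists R\,\forall\bar x\,\varphi(\bar x,R_{\bar x})\qquad(\varphi\in\Sigma^1_1),
\]
which yields $\Delta^1_1$-comprehension \cite[Proposition 6]{Walsh}. The theory ${\tt HP}^2$ is Hume's Principle with full comprehension, and $\PHP$ is its $\Pi^1_1$-fragment. The sentence $\Inf$ says that the graph of $s(x)=\partial\{x\}$ exists, that there is a least set containing $\partial\emptyset$ and closed under $s$, and that this set carries an addition, a multiplication and an order which make it a model of $\Q$.

For subsystems of second-order arithmetic see \cite{Simpson}, and for $\Buss$, $\IO$ and $\EA=I\Delta_0+\exp$ see \cite{HP}. We write $T_0\leI T_1$ when $T_0$ is interpretable in $T_1$, with $\eqI$ and $\ltI$ derived from this as usual. Interpretations are global and parameter-free. They may be many-dimensional and may translate identity by a definable congruence.

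\subsection{Results about the Interpretability Relation}

\begin{thm}\label{main}
\
\begin{enumerate}
\item[(i)] $\AHP\eqI\DHP\eqI\SPH\eqI\Q$.
\item[(ii)] $\DBL\eqI\SLB\eqI\EA$.
\item[(iii)] $\SLB+\Inf\eqI\SAC\eqI\DCA\eqI\ACA$.
\end{enumerate}
\end{thm}

The three parts are Corollaries~\ref{corHP}, \ref{corBL} and~\ref{corInf}. It is known that $\EA$ is not interpretable in $\Q$ \cite{WP}, and $\EA\ltI\ACA\ltI\PCA$ because each of these theories proves the consistency of the preceding one. Together with the results on $\ABL$ and $\PHP$ recorded in \cite[\S1.5]{Walsh}, the theorem therefore sorts the theories of Walsh's Figure~2 into four degrees:
\begin{center}
\begin{tabular}{l|l|l}
Arithmetic & Hume's Principle & Basic Law V\\ \hline
$\PCA$ & $\PHP$ & \\
$\ACA$, $\DCA$, $\SAC$ & & $\SLB+\Inf$\\
$\EA$ & & $\DBL$, $\SLB$\\
$\Q$ & $\AHP$, $\DHP$, $\SPH$ & $\ABL$
\end{tabular}
\end{center}
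In particular, both arrows marked as unknown in that figure hold. Question~107 of \cite{Walsh}, on whether the fragments of Hume's Principle are interpretable in $\Q$, has a positive answer. Question~106, which asks the same of $\DBL$, has a negative answer. Thus the step from arithmetical to hyperarithmetic comprehension adds no strength to Hume's Principle, while for Basic Law~V it adds exactly exponentiation.

The conservativity of $\SAC$ over $\ACA$ for arithmetical sentences is classical (cf.\ \cite{BS}, \cite[\S IX.4]{Simpson}), and we make no claim of novelty for the equivalences in (iii) that concern second-order arithmetic alone.

The upper bounds share a method. In \S\ref{cuts} we interpret, inside the base theory, a large number $a$ and a cut $I$ lying below it. We then admit those relations whose complexity is in $I$, and obtain $\Sigma^1_1$-choice by underspill. This is done for Hume's Principle in \S\ref{hume} and for Basic Law~V in \S\ref{bs}. The lower bound in (ii) is proved in \S\ref{lower}.

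\subsection{Results about the Provability Relation}

In \S\ref{prov} we show that $\DBL$ does not prove $\SLB$, and that not even ${\tt HP}^2$ proves $\SPH$. This answers both parts of Question~103 of \cite{Walsh}.

\section{Definable Cuts and Associated Results}\label{cuts}

A \emph{cut} is a class of numbers which contains $0$ and is closed downwards and under successor. A \emph{$T$-cut} is a formula which $T$ proves to define a cut. Put $2_0=1$ and $2_{n+1}=2^{2_n}$.

Let $T$ be one of $\Buss$, $\EA$, $\ACA$. These theories are finitely axiomatizable and sequential, and $\Buss\eqI\Q$. We use four known facts.
\begin{enumerate}
\item[(F1)] Every $T$-cut contains a $T$-cut which is closed under $+$, $\times$, $\omega_1$ and satisfies $\IO$ (Solovay and Wilkie; see \cite[\S V.5]{HP}).
\item[(F2)] There is a $T$-cut which, provably in $T$, contains no cut-free proof of a contradiction from $T$ (Pudl\'ak \cite{Pudlak}; see also \cite{VisserS}).
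\item[(F3)] For some standard $d$, the theory $\IO$ proves: if $p$ is a proof of a contradiction from $T$ and $2_{dp}$ exists, then there is a cut-free such proof. This is formalized cut-elimination \cite[\S V.5]{HP}.
\item[(F4)] If $K$ is a $T$-cut as in (F1), then $T+\neg\Con^K(T)\leI T$ (Feferman \cite{Feferman}; for this form see Visser \cite{VisserF}).
\end{enumerate}
We recall the reason for (F4). By the formalized second incompleteness theorem, $T+\Con^K(T)$ proves that $T+\neg\Con^K(T)$ is consistent in $K$, and hence interprets it by the Henkin construction. One combines this with the identity interpretation by cases.

\begin{prop}\label{small}
Let $T$ be one of $\Buss$, $\EA$, $\ACA$, and let $J$ be a $T$-cut. There is an extension $T^*\leI T$ of $T$ whose models uniformly define, without parameters, a number $a\in J$ and a cut $I$ such that $I$ is closed under addition and $a\notin I$.
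\end{prop}

\begin{proof}
Apply (F1) to the intersection of $J$ with the cut from (F2), obtaining $K$. Let $T^*=T+\neg\Con^K(T)$, which is interpretable in $T$ by (F4). In a model of $T^*$, let $p\in K$ be the least proof of a contradiction from $T$. By (F2) and (F3), the number $2_{dp}$ does not exist in $K$. So
\[
I_0=\{n\in K: 2_n\mbox{ exists in }K\}
\]
contains $0$, is closed downwards, and omits $dp$.

If $I_0$ is closed under successor, put $a=dp$ and $I_1=I_0$. Otherwise $I_0$ has a greatest element $n_0$, and we put $a=2_{n_0}$ and $I_1=\{n\in K:2^n\mbox{ exists in }K\}$. In both cases $a\in K$, and $I_1$ is a cut omitting $a$. Take $I=\{x:\forall y\in I_1\;(x+y\in I_1)\}$.
\end{proof}

\begin{rmk}\label{under}
We shall use \emph{underspill} in the following form. Suppose that $b\notin I$, and that $V\subseteq[0,b]$ contains every $v\leq b$ outside $I$. If $V$ has a least element, then this element is in $I$. For otherwise its predecessor would also lie outside $I$, and hence in $V$.
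\end{rmk}

\section{Finite-Support Models of the Subsystems of ${\tt HP}^2$}\label{hume}

Walsh's model of $\SPH$ rests on dimension and Euler characteristic in real-closed fields. Ours rests on counting in a set which the ambient theory regards as finite. The supports are those of Fraenkel's permutation models \cite{Jech}, with ``of size in $I$'' in place of ``finite''.

\begin{thm}\label{thmHP}
$\SPH\leI\Q$.
\end{thm}

\begin{proof}
Let $K$ be an $\Buss$-cut satisfying $\IO$. Apply Proposition~\ref{small} to $T=\Buss$ and $J=\{x:2^x\mbox{ exists in }K\}$. It suffices to define a model of $\SPH$ from the resulting $a$ and $I$.

We work in $K$, where $2^{a^r}$ exists for every standard $r$. Put $M=[0,a)$. By relations on $M$ and permutations of $M$ we mean coded ones. Their codes are bounded by such powers, so they can be counted, and we have comprehension and the least number principle for conditions which quantify only over them and do not mention $I$.

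Say that $F\subseteq M$ \emph{supports} a relation $R$ if $\sigma R=R$ for every permutation $\sigma$ fixing $F$ pointwise. Let $S_r$ consist of the $r$-ary relations having a support whose size is in $I$. Put $h=\lfloor a/2\rfloor$, and for every coded $X\subseteq M$ put
\[
\#X=\begin{cases}|X|&\mbox{if }|X|<h,\\ |X|-1&\mbox{otherwise.}\end{cases}
\]
Then $\#X\in M$, and $\#(\sigma X)=\#X$ for all $\sigma$. Using transpositions we see that
\begin{equation}\label{dich}
\mbox{if $F$ supports $X\subseteq M$, then $X\setminus F$ is $\emptyset$ or $M\setminus F$.}
\end{equation}

\emph{Arithmetical comprehension.} A term $\#X$, for $X$ a parameter, may be treated as an object parameter. An arithmetically defined relation is then supported by the object parameters together with supports of the relation parameters. This set has size in $I$, since $I$ is closed under addition.

\emph{Hume's Principle.} Let $X,Y\in S_1$ have a common support $F$ with $|F|\in I$. Neither $h$ nor $a-h$ is in $I$, so by (\ref{dich}) neither set has size $h$. Hence $\#X=\#Y$ if and only if $|X|=|Y|$. A bijection in $S_2$ gives $|X|=|Y|$. Conversely, suppose $|X|=|Y|$. Since $2|F|<a$, (\ref{dich}) gives $X\setminus F=Y\setminus F$. So there is a bijection from $X\cap F$ to $Y\cap F$, and its extension by the identity on $X\setminus F$ is supported by $F$.

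\emph{Choice.} Suppose that our structure satisfies $\forall\bar x\,\exists P_0\ldots P_j\,\varphi(\bar x,P_0,\ldots,P_j)$, where $\varphi$ is arithmetical and $\bar x$ has length $k$. An \emph{$n$-witness} for $\bar x$ is a tuple of relations which satisfies $\varphi$ at $\bar x$ and has a common support of size at most $n$. This notion does not mention $I$. For each $n\leq a$ outside $I$, every $\bar x$ has an $n$-witness. By underspill the same holds for some $n\in I$, which we now fix.

Let $F$ consist of the object parameters of $\varphi$, supports of its relation parameters, the values of $\#$ on its set parameters, and all elements of $[0,n]\cup[a-n-1,a)$. Then $|F|\in I$. By (\ref{dich}), $F$ contains $\#X$ whenever $X$ has a support of size at most $n$. Consequently:
\begin{equation}\label{equiv}
\mbox{if $\sigma$ fixes $F$ pointwise, it sends $n$-witnesses for $\bar x$ to $n$-witnesses for $\sigma\bar x$.}
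\end{equation}
Choose $G\subseteq M\setminus F$ of size $n+k$, and put $D=F\cup G$. Given an $n$-witness for $\bar x$ with support $W$ of size at most $n$, some permutation fixes $F\cup\bar x$ pointwise and moves $W\setminus(F\cup\bar x)$ into $G\setminus\bar x$. So by (\ref{equiv}) every $\bar x$ has an $n$-witness supported by $D\cup\bar x$. Let $P(\bar x)$ be the first component of the least such witness.

Let $\Gamma$ be the group of permutations fixing $D$ pointwise, and define
\[
R=\{(\sigma\bar x,\sigma\bar y):\sigma\in\Gamma,\ \bar x\mbox{ is least in its $\Gamma$-orbit},\ \bar y\in P(\bar x)\}.
\]
This relation is supported by $D$, and $|D|\in I$, so it belongs to the structure. Let $\bar x$ be least in its orbit. If $\sigma,\tau\in\Gamma$ and $\sigma\bar x=\tau\bar x$, then $\tau^{-1}\sigma$ fixes $D\cup\bar x$ pointwise, and so $\sigma P(\bar x)=\tau P(\bar x)$. Hence $R_{\sigma\bar x}=\sigma P(\bar x)$. By (\ref{equiv}) this is the first component of an $n$-witness for $\sigma\bar x$, and all components of an $n$-witness belong to the structure.
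\end{proof}

\begin{cor}\label{corHP}
$\AHP\eqI\DHP\eqI\SPH\eqI\Q$.
\end{cor}

\begin{proof}
Each of the first three theories is contained in the next, up to $\SPH$, and $\Q\leI\AHP$ by Burgess \cite{Burgess} (see also \cite{Visser11}). Now apply Theorem~\ref{thmHP}.
\end{proof}

\section{Elementary Arithmetic in the Subsystems of Basic Law V}\label{lower}

Visser \cite{Visser09} obtains $\EA$ from predicative comprehension over a sequential theory. We have no sequential theory of the objects at our disposal, but only a pairing function. We compensate by coding long sequences as binary trees, a device familiar from the lower bounds for theories of pairing in Ferrante and Rackoff \cite{FR}.

Throughout this section we work in a model of $\ABL$ which satisfies, for $k=1,2$:
\begin{equation}\label{dagger}
\mbox{for each $R\in S_{k+1}$, the graph of $\bar x\mapsto\partial(R_{\bar x})$ is in $S_{k+1}$.}
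\end{equation}
The theory $\DBL$ proves (\ref{dagger}) for all $k$, since $\partial(R_{\bar x})=y$ is equivalent both to $\exists X\,(X=R_{\bar x}\wedge\partial X=y)$ and to $\forall X\,(X=R_{\bar x}\to\partial X=y)$. By (\ref{dagger}), the injective pairing function $[x,y]=\partial\{\partial\{x\},\partial\{x,y\}\}$ has its graph in $S_3$. There are at least two objects, namely $\partial\emptyset$ and $\partial M$. All sets, relations and functions mentioned below are those of the model.

\begin{defn}
Let $A$ be a reflexive linear order with field $D$, possibly empty. It is \emph{finite} if every non-empty subset of $D$ has a least and a greatest element. A \emph{listing} of $A$ is a relation $L\in S_3$ such that every function $D\to M$ has graph $L_s$ for some $s$. A \emph{number} is a finite order which has a listing.
\end{defn}

\begin{rmk}\label{listing}
A finite order admits induction in either direction for arithmetical formulas. Given a listing $L$, the sets $\{x\in D:L(s,x,\partial M)\}$ run through all subsets of $D$. So quantifiers over subsets of $D$, and over functions from such subsets to $M$, can be replaced by object quantifiers. By (\ref{dagger}) we may even apply $\partial$ to the quantified subsets. Comprehension and induction are thus available for formulas with quantifiers of these kinds. Note also that every suborder of a number is a number.
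\end{rmk}

\begin{prop}\label{compare}
Of any two numbers, one is isomorphic to an initial segment of the other. No number is isomorphic to a proper initial segment of itself.
\end{prop}

\begin{proof}
Two isomorphisms from initial segments of $A$ onto initial segments of $B$ agree on their common domain, as one sees at a least point of disagreement. This gives the second assertion. The union of all such isomorphisms exists by Remark~\ref{listing}. If it exhausted neither order, it could be extended by pairing the least omitted points.
\end{proof}

\begin{prop}\label{power}
Let $A$ be a number with field $D$. Order $\{\partial X:X\subseteq D\}$ by putting $\partial X<\partial Y$ when the greatest element of $X\triangle Y$ is in $Y$. The resulting order $B$ exists and is a number.
\end{prop}

\begin{proof}
The order exists by Remark~\ref{listing}, and it is clearly linear. We use the same symbol for the corresponding order on subsets of $D$. Both arguments below are inductions on the final segments $Z$ of $A$, starting from $\emptyset$ and passing from $Z$ to $Z'=\{x\}\cup Z$. Both are justified by Remark~\ref{listing}.

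To see that $B$ is finite, let $U$ be a non-empty subset of its field. We show that there is $\partial X\in U$ with $X\cap Z\leq Y\cap Z$ for all $\partial Y\in U$. Given such an $X$ for $Z$, consider the sets represented in $U$ which agree with $X$ on $Z$. One of these which omits $x$ works for $Z'$, and if there is none then $X$ itself works. The case $Z=D$ gives a least element of $U$, and greatest elements are symmetric.

It remains to find a listing. For $t\in M$ and $X\subseteq Z$, a \emph{descent from $t$ along $X$} is a function $g:Z\to M$ with the following property. For each $z\in Z$, the preceding value of $g$ (taken to be $t$ if $z$ is least in $Z$) is a pair $[u_0,u_1]$, and $g(z)$ is $u_1$ if $z\in X$ and $u_0$ otherwise. There is at most one descent. If it exists, let $t\cdot_Z X$ be its last value, or $t$ when $Z=\emptyset$. By Remark~\ref{listing} the relation
\[
L'=\{(t,\partial X,y):X\subseteq D\ \wedge\ t\cdot_D X=y\}
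\]
exists. Let $F$ be any function from the field of $B$ to $M$. We show by induction on $Z$ that
\[
\forall W\subseteq D\setminus Z\ \ \exists t\ \ \forall X\subseteq Z\quad t\cdot_Z X=F(\partial(W\cup X)).
\]
For $Z=\emptyset$ take $t=F(\partial W)$. For $Z'$ and $W\subseteq D\setminus Z'$, take $t=[t_0,t_1]$, where $t_0$ and $t_1$ are given by the hypothesis on $Z$ for $W$ and $W\cup\{x\}$ respectively. The case $Z=D$ gives a $t$ such that $L'_t$ is the graph of $F$.
\end{proof}

\begin{thm}\label{thmlower}
The theory $\ABL$ together with (\ref{dagger}) interprets $\EA$. In particular $\EA\leI\DBL$.
\end{thm}

\begin{proof}
Let $\mathcal N$ consist of the numbers modulo isomorphism, linearly ordered as in Proposition~\ref{compare}. A number $C$ is identified with the segment of $\mathcal N$ below its own type, by sending each point to the type of its set of predecessors. In Proposition~\ref{power}, Cantor's diagonal argument shows that there is no injection of $B$ into $A$. So $\mathcal N$ has no greatest element, and any finitely many of its elements lie in a single $C$. In particular $\mathcal N$ is discretely ordered with a least element $0$.

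Inside such a $C$, let $i+j=k$ mean that $i\leq k$ and the interval $[i,k)$ is isomorphic to $[0,j)$. This partial operation is monotone and obeys the usual recursion equations. Define $i\cdot j=k$ and $e(i)=k$ by the existence of a function on $[0,j]$, respectively $[0,i]$, which ends in $k$ and obeys the recursions
\[
i\cdot0=0,\quad i\cdot(j+1)=i\cdot j+i,\qquad e(0)=1,\quad e(i+1)=e(i)+e(i).
\]
These are partial functions which do not depend on the choice of a large enough $C$. Their graphs on $C$ exist by Remark~\ref{listing}.

We check totality. Let $A$ have type $n$, form $B$ as in Proposition~\ref{power}, and take $C$ longer than $B$. For $i\leq n$, the subsets of $[0,i)$ form an initial segment $B_i$ of $B$. For $i<n$, the segment $B_{i+1}$ consists of $B_i$ followed by a copy of $B_i$. The function sending $i$ to the type of $B_i$ exists by Remark~\ref{listing}, and it obeys the recursion for $e$. So $e$ is total and $e(n)>n$. If $i,j\leq n$, then $i+j$ exists below $e(n)+e(n)=e(n+1)$. Finally, induction on $j$ inside a sufficiently long $C$ shows that $i\cdot j$ exists and is at most $e(i+j)$.

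Thus $\mathcal N$ satisfies $\Q$ and the recursion equations for $e$. A bounded formula in this language, with given parameters and with its induction variable at most $n$, is evaluated inside a single $C$. There it is arithmetical in the graphs of the operations, so induction holds for it. Hence $\mathcal N\models\EA$.
\end{proof}

\section{Barwise--Schlipf Models along a Cut}\label{bs}

Barwise and Schlipf \cite{BS}, Ferreira and Wehmeier \cite{FW} and Walsh \cite[Theorem 63]{Walsh} take the definable relations of a recursively saturated structure as the second-order part of a model. In \S\ref{gen} we give a version of this construction in which underspill replaces saturation. It is applied to $\EA$ in \S\ref{appEA} and to $\ACA$ in \S\ref{appACA}.

\subsection{A General Construction}\label{gen}

We work in a model of $\EA$ or $\ACA$, with a definable number $a$ and a definable cut $I$ omitting $a$. Thus $a$ is nonstandard, and $a-k\notin I$ for all standard $k$. Write $\langle x,y\rangle$ for Cantor's pairing function, with $\langle x\rangle=x$ and $\langle x,\bar y\rangle=\langle x,\langle\bar y\rangle\rangle$.

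\begin{defn}\label{hier}
Let $M\supseteq[0,a)$ be a definable class of numbers closed under pairing. Let $E\subseteq[0,a)\times M\times M$ and $c:[0,a)\times M\to M$ be definable, and put $E_{n,p}=\{x\in M:E(n,p,x)\}$. The pair $(n,p)$ is an \emph{index} of the relation $\{\bar x\in M^r:E(n,p,\langle\bar x\rangle)\}$, and a relation with such an index \emph{has level $n$}. For $n\leq a$, let $\mathbf M_n$ be the relational structure on $M$ given by $<$, the graph of pairing, and the restrictions of $E$ and of the graph of $c$ to first coordinates below $n$.

We call $(M,E,c)$ a \emph{hierarchy} if the following hold.
\begin{enumerate}
\item[(H1)] For each formula $\varphi$ there is a standard $k$ such that, whenever $n+k<a$, every relation defined by $\varphi$ with parameters in $\mathbf M_n$ has level $n+k$.
\item[(H2)] If $E_{n,p}=E_{n,q}\neq\emptyset$, then $c(n,p)=c(n,q)\in E_{n,p}$.
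\item[(H3)] Every non-empty subset of $[0,a)$ which has a level has a least element.
\end{enumerate}
\end{defn}

\begin{thm}\label{meta}
Let $(M,E,c)$ be a hierarchy, and let $S_r$ consist of the $r$-ary relations having a level in $I$. There is a map $\partial:S_1\to M$, uniformly definable from these data, such that $(M,S_1,S_2,\ldots,\partial)\models\SLB$.
\end{thm}

\begin{proof}
By (H1), a relation belongs to some $S_r$ if and only if it is definable with parameters in $\mathbf M_n$ for some $n\in I$. Arithmetical comprehension follows however $\partial$ is defined, since the value of $\partial$ at a parameter is an object parameter.

As in \cite[Theorems 53, 99]{Walsh}, the extension of a set will be a canonical index for it. By (H1) applied in $\mathbf M_{m+1}$, there is a standard $\ell$ such that $\{q:E_{m,q}=E_{m,p}\}$ has level $m+\ell$ for all $m\in I$ and $p\in M$. Let $X\in S_1$ have level $n\in I$. The levels of $X$ up to $n$ form a set definable in $\mathbf M_{n+1}$, so by (H1) and (H3) there is a least one, say $m$. Define
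\[
\partial X=\langle m,\,c(m+\ell,p)\rangle,\qquad\mbox{where }E_{m+\ell,p}=\{q:E_{m,q}=X\}.
\]
By (H2) this does not depend on $p$, and it codes an index of $X$. So $\partial$ is injective. The definition is first-order in $<$, pairing, $E$ and $c$. Hence there is a single formula $\delta$ such that
\begin{equation}\label{delta}
\mathbf M_n\models\delta(m,p,z)\iff z=\partial E_{m,p}\qquad(m\in I,\ m+\ell<n\leq a).
\end{equation}

For choice, suppose that $\forall\bar x\,\exists P_0\ldots P_j\,\varphi(\bar x,P_0,\ldots,P_j)$ holds, with $\varphi$ arithmetical. Fix $n_1\in I$ above levels of the relation parameters of $\varphi$. Let $\psi(v,\bar x,u)$ say that $u=\langle m_0,p_0,\ldots,m_j,p_j\rangle$, that each $m_i<v$, and that $\varphi$ holds of $\bar x$ and the relations with indices $(m_i,p_i)$. In writing $\psi$ we replace relation parameters by their indices and express the terms $\partial P_i$ by means of $\delta$. By (\ref{delta}), $\psi$ has its intended meaning in $\mathbf M_n$ whenever $v\in I$ and $\max(n_1,v+\ell)\leq n\leq a$.

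By (H1), for a suitable standard $k$ and $b=a-k-1$, the set
\[
V=\{v\leq b:\mathbf M_b\models\forall\bar x\,\exists u\,\psi(v,\bar x,u)\}
\]
has a level. Every $\bar x$ has witnesses with levels in $I$, and $\psi$ is monotone in $v$. So $V$ contains all $v\leq b$ outside $I$. By (H3) and underspill it contains some $v\in I$.

Put $n=\max(n_1,v+\ell)\in I$. The sets $U_{\bar x}=\{u:\mathbf M_n\models\psi(v,\bar x,u)\}$ are non-empty, and by (H1) they all have the same level $n'\in I$, where we may take $n'\geq n$. Let $u(\bar x)=c(n',p)$ for any $p$ with $E_{n',p}=U_{\bar x}$. By (H2) this is well defined and belongs to $U_{\bar x}$. The graph of $u$ is definable in $\mathbf M_{n'+1}$. Hence so is the relation $R$ such that $R_{\bar x}$ is the first of the relations coded by $u(\bar x)$. This $R$ belongs to the structure and is as required.
\end{proof}

\subsection{Application to Elementary Arithmetic}\label{appEA}

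In $\EA$ we cannot obtain (H2) by taking least elements, since we lack induction for unbounded formulas. Instead we add the choice functions one level at a time, shrinking the domain as we go. The point is that each level costs only a fixed number of exponentials. Proposition~\ref{gap} may be viewed as a semantic counterpart of one step of Hilbert's $\varepsilon$-elimination \cite{HB}.

Let $a\geq4$, and let $\bar f$ be a list of at most $a$ unary functions, each given by a finite table and equal to $0$ elsewhere. Define the \emph{hulls}
\[
H_0(\bar f)=[0,a),\qquad
H_{i+1}(\bar f)=H_i(\bar f)\cup\{\langle x,y\rangle:x,y\in H_i(\bar f)\}\cup\bigcup_l f_l[H_i(\bar f)].
\]
These finite sets exist in $\EA$. Since $h+h^2+ah\leq h^3$ for $h\geq a$, we have
\begin{equation}\label{size}
|H_i(\bar f)|\leq a^{3^i}.
\end{equation}
It is essential that this bound does not depend on the values of the functions.

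\begin{prop}[$\EA$]\label{gap}
Let $\bar f$ have length less than $a$, let $R$ be a finite binary relation, and let $m'=a^{3^m}+1$. There are a linear order $\preceq$ on $H_{m'}(\bar f)$ and a function $f$ with values in $H_{m'}(\bar f)$, equal to $0$ outside the domain of $R$, such that:
\begin{enumerate}
\item[(i)] $H_m(\bar f,f)\subseteq H_{m'}(\bar f)$;
\item[(ii)] if $y\in H_m(\bar f,f)$ and $R(p,y)$, then $R(p,f(p))$ and $f(p)\preceq y$.
\end{enumerate}
\end{prop}

\begin{proof}
The \emph{depth} of $x\in H_{m'}(\bar f)$ is the least $i$ with $x\in H_i(\bar f)$. Let $\preceq$ order this set first by depth and then by magnitude. Let $g(p)$ be the $\preceq$-least $y\in H_{m'}(\bar f)$ with $R(p,y)$, or $0$ if there is none. Put $K_i=H_i(\bar f,g)$. By (\ref{size}) we have $|K_m|<m'$. So some $j$ with $1\leq j\leq m'$ is not the depth of any element of $K_m$. Put $G=H_{j-1}(\bar f)$, and let $f(p)=g(p)$ if $g(p)\in G$, and $f(p)=0$ otherwise.

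We claim that $H_i(\bar f,f)\subseteq K_i\cap G$ for $i\leq m$. This is clear for $i=0$. Let $i<m$ and $x,y\in K_i\cap G$. Then $\langle x,y\rangle$ and each $f_l(x)$ lie in $K_{i+1}$ and have depth at most $j$. By the choice of $j$ they lie in $G$. Also $f(x)$ is either $0$ or equal to $g(x)\in K_{i+1}\cap G$. This proves the claim, and with it (i).

If $y$ and $p$ are as in (ii), then $y\in G$ and $g(p)\preceq y$. Hence $g(p)\in G$, and so $f(p)=g(p)$.
\end{proof}

\begin{thm}\label{thmEA}
$\SLB\leI\EA$.
\end{thm}

\begin{proof}
By (F1), the $\EA$-cut $\{n:2_n\mbox{ exists}\}$ has a subcut $J$ closed under addition. Take $a\in J$ and $I$ from Proposition~\ref{small}, so that $2_{4a}$ exists. By Theorem~\ref{meta} it suffices to define a hierarchy.

\emph{The construction.} Put $m_a=a$ and $m_n=a^{3^{m_{n+1}}}+1$ for $n<a$. For $i\geq a$ we have $a^{3^i}+1\leq 2^{2^{2^i}}$. So this sequence exists, and it is bounded by $2_{4a}$. Let $N$ be the greatest element of the hull $H_{m_0}$ of the empty list.

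By recursion on $n<a$ we define a relation $E_n\subseteq[0,N]^2$ and a function $c_n$. Given these below $n$, let $\mathbf A_n$ be the structure on all numbers with $0$, successor, $<$, pairing and its two projections, and with a relation $E$ and a function $c$. Here $E(m,p,x)$ means that $m<n$ and $E_m(p,x)$, while $c(m,p)$ is $c_m(p)$ for $m<n$ and is $0$ otherwise. For $p,x\leq N$, put
\[
E_n(p,x)\iff p=\langle e,u\rangle,\ e\mbox{ codes a quantifier-free }\theta(v,w),\mbox{ and }\mathbf A_n\models\theta(u,x).
\]
Let $c_n$ be the function given by the proof of Proposition~\ref{gap} for $\bar f=(c_0,\ldots,c_{n-1})$, $R=E_n$ and $m=m_{n+1}$. By part (i) of that proposition we have inductively
\begin{equation}\label{nest}
H_{m_{n+1}}(c_0,\ldots,c_n)\subseteq H_{m_n}(c_0,\ldots,c_{n-1})\subseteq[0,N].
\end{equation}
Thus all the tables have arguments and values in $[0,N]$. Each step is elementary, because quantifier-free formulas are evaluated elementarily from finite tables. So this is a bounded elementary recursion, and it can be carried out in $\EA$.

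Now let
\[
M=\bigcup_{i\in I}H_i(c_0,\ldots,c_{a-1}),
\]
and let $E$ and $c$ be the restrictions to $[0,a)\times M\times M$ and $[0,a)\times M$ of those of $\mathbf A_a$. The class $M$ contains $[0,a)$. It is closed under pairing and under every $c_n$, since $I$ is closed under successor. As $I$ lies below $m_a$, the class $M$ is contained in all the sets in (\ref{nest}).

\emph{Verification of (H2) and (H3).} Suppose that $E_{n,p}=E_{n,q}\neq\emptyset$, with $p,q\in M$. By Proposition~\ref{gap}(ii) and the closure of $M$ under $c_n$, both $c_n(p)$ and $c_n(q)$ are the least element of this set in the order used at stage $n$. This gives (H2). Condition (H3) holds because each $E_{n,p}\cap[0,a)$ is a coded set.

\emph{Verification of (H1).} We show by external induction that for each formula $\varphi(\bar z)$ there are a standard $k$ and a standard quantifier-free $\theta(v,\bar z)$ such that
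\begin{equation}\label{qe}
\mathbf M_n\models\varphi(\bar z)\iff\mathbf A_{n'}\models\theta(n,\bar z)\qquad(\bar z\in M,\ n+k\leq n'\leq a).
\end{equation}
First we note a consequence of (\ref{qe}). Split $\bar z$ into $\bar x,\bar y$. Using projections, rewrite $\theta(v,\bar x,\bar y)$ as a quantifier-free formula in $\langle v,\bar y\rangle$ and $\langle\bar x\rangle$, and let $e$ be its code. If $n+k<a$ and $\bar x,\bar y\in M$, then $t=\langle e,n,\bar y\rangle$ and $\langle\bar x\rangle$ belong to $M\subseteq[0,N]$. By the definition of $E_{n+k}$,
\begin{equation}\label{col}
\mathbf M_n\models\varphi(\bar x,\bar y)\iff E(n+k,t,\langle\bar x\rangle).
\end{equation}
So (\ref{qe}) implies (H1) for $\varphi$.

For atomic $\varphi$ take $k=0$. In the case of $E$ and of the graph of $c$, conjoin the condition that the first coordinate is below $v$. For Boolean combinations take the larger of the two values of $k$. Finally, suppose that (\ref{qe}) holds for $\varphi(x,\bar y)$. By (\ref{col}), (H2) and the closure of $M$ under $c$,
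\[
\mathbf M_n\models\exists x\,\varphi(x,\bar y)\iff E(n+k,t,c(n+k,t)).
\]
The right-hand side is a quantifier-free formula in $n$ and $\bar y$, and it is evaluated correctly in $\mathbf A_{n'}$ for all $n'\geq n+k+1$. This completes the induction.
\end{proof}

\begin{cor}\label{corBL}
$\DBL\eqI\SLB\eqI\EA$.
\end{cor}

\begin{proof}
By Theorems~\ref{thmlower} and~\ref{thmEA} we have $\EA\leI\DBL\leI\SLB\leI\EA$.
\end{proof}

Walsh \cite{WalshL} writes ${\tt ABL}$ for the variant of $\ABL$ which has function symbols $(R,\bar x)\mapsto R_{\bar x}$ in all arities and allows them in comprehension. Define ${\tt AHP}$ in the same way. These symbols matter for one principle and not for the other.

\begin{cor}\label{symbols}
${\tt ABL}\eqI\EA$ and ${\tt AHP}\eqI\Q$.
\end{cor}

\begin{proof}
The theory ${\tt ABL}$ proves (\ref{dagger}), so it interprets $\EA$ by Theorem~\ref{thmlower}. Conversely, under $\Delta^1_1$-comprehension the graphs of $\bar x\mapsto\partial(R_{\bar x})$, or of $\bar x\mapsto\#(R_{\bar x})$, exist. With these as parameters, the new symbols can be eliminated from arithmetical formulas. Hence ${\tt ABL}\leI\DBL$ and $\AHP\leI{\tt AHP}\leI\DHP$. Now apply Corollaries~\ref{corHP} and~\ref{corBL}.
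\end{proof}

\subsection{Application to Arithmetical Comprehension}\label{appACA}

\begin{thm}\label{thmACA}
$\SLB+\Inf\leI\ACA$.
\end{thm}

\begin{proof}
Let $W_p^X$ be the $p$-th set $\Sigma^0_1$ in $X$, as given by a universal formula. Let $J$ consist of those $n$ for which there is a set $E$ of triples, with first coordinates below $n$, such that
\[
E_{m,p}=W_p^{E\upharpoonright m}\qquad\mbox{for all $m<n$ and all $p$.}
\]
Here $E\upharpoonright m$ is the part of $E$ with first coordinates below $m$. By arithmetical comprehension $J$ is a cut, and by arithmetical induction $E$ is unique. Take $a\in J$ and $I$ from Proposition~\ref{small}, and let $E$ be the set belonging to $a$. Let $M$ consist of all numbers, and let $c(n,p)$ be the least element of $E_{n,p}$, or $0$ if this set is empty. Conditions (H2) and (H3) are immediate.

A relation which is $\Sigma^0_1$ in $E\upharpoonright n$, with number parameters, has level $n$. The complement of a relation of level $n$ is quantifier-free in $E\upharpoonright(n+1)$. By external induction on $k$, it follows that a relation which is $\Sigma^0_{k+1}$ in $E\upharpoonright n$ has level $n+k$, provided that $n+k<a$. The primitives of $\mathbf M_n$ are arithmetical in $E\upharpoonright n$, uniformly in $n$, so (H1) follows. Theorem~\ref{meta} now gives a model of $\SLB$. It contains every relation arithmetical in $E\upharpoonright n$ for some $n\in I$.

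It remains to check $\Inf$. Every singleton has level $0$. So by (\ref{delta}) the function $s(x)=\partial\{x\}$ is arithmetical in $E\upharpoonright(\ell+1)$. The same is then true of the function $f$ given by $f(0)=\partial\emptyset$ and $f(i+1)=s(f(i))$. Since $s$ is injective and omits $\partial\emptyset$, the function $f$ is injective. Its range, and the images under $f$ of addition, multiplication and order, therefore belong to the model and satisfy $\Q$. Finally, every member of $S_1$ is a set of the ambient model of $\ACA$. If it contains $\partial\emptyset$ and is closed under $s$, then it includes the range of $f$ by induction.
\end{proof}

\begin{cor}\label{corInf}
$\SLB+\Inf\eqI\SAC\eqI\DCA\eqI\ACA$.
\end{cor}

\begin{proof}
We have $\ACA\leI\DCA\leI\SAC\leI\SLB+\Inf$, the last step by \cite[Corollary 54]{Walsh}. Theorem~\ref{thmACA} closes the circle.
\end{proof}

\section{The Provability Relation}\label{prov}

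Although $\Sigma^1_1$-choice adds no interpretability strength to $\Delta^1_1$-comprehension, it does add theorems. The first proposition uses one of Walsh's own models, and the second adapts the second Fraenkel model \cite{Jech}.

\begin{prop}
$\DBL$ does not prove $\SLB$.
\end{prop}

\begin{proof}
Let $k$ be a countable recursively saturated separably closed field of odd characteristic and imperfection degree one. By \cite[Theorem 101]{Walsh}, the definable relations of $k$ form the second-order part of a model of $\DBL$. Every element of $k$ has a square root. So $\Sigma^1_1$-choice would give a definable function $f$ with $f(x)^2=x$ for all $x$. Then $k^\times$ is the disjoint union of $X=f[k^\times]$ and $-X$.

The field $k$ is stable \cite{Messmer}, so its additive group is connected \cite[Theorem 5.10]{Poizat}. Thus exactly one of $X$ and $-X$ is additively generic. But the definable additive automorphism $x\mapsto-x$ interchanges them, which is a contradiction.
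\end{proof}

\begin{prop}
${\tt HP}^2$, and hence $\PHP$, does not prove $\SPH$.
\end{prop}

\begin{proof}
Let $M$ be the disjoint union of a set $C\supseteq\omega$ of size continuum and of two-element sets $A_n$ for $n\in\omega$. Let $\Gamma$ be the group of permutations fixing $C$ pointwise and each $A_n$ setwise. Let $S_r$ consist of the relations which are invariant under the pointwise stabilizer in $\Gamma$ of some finite set.

Up to a bijection in $S_2$, a set $X\in S_1$ is determined by $X\setminus C$ and the cardinality of $X\cap C$. So there are at most continuum many equinumerosity classes, and we let $\#$ inject them into $C$. Then Hume's Principle holds.

If $X\in S_1$ and $\sigma\in\Gamma$, then $\sigma X=\tau X$ for some $\tau\in\Gamma$ moving only finitely many points. The graph of $\tau$ is in $S_2$, so $\#(\sigma X)=\#X=\sigma(\#X)$. Thus $\Gamma$ acts by automorphisms of the whole structure. Every relation definable with parameters therefore has a finite support, and full comprehension holds.

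The relation $\{(n,x):x\in A_n\}$ is in $S_2$. By $\Sigma^1_1$-choice there would be $R\in S_2$ such that each $R_n$ is a one-element subset of $A_n$. Such an $R$ is moved by the transposition of any $A_n$, so it has no finite support.
\end{proof}

\section{Further Questions}

\begin{ques}
Question~108 of \cite{Walsh} concerns the function symbol for columns of \emph{binary} relations only. For Hume's Principle, Corollary~\ref{symbols} shows that this symbol adds no strength. For Basic Law~V our lower bound uses columns of ternary relations to obtain pairing, so we know only that the resulting theory lies between $\Q$ and $\EA$. Is it interpretable in $\Q$?
\end{ques}

\begin{ques}
The systems of \cite{Heck,FW,CF} have value-range terms for all formulas, including those which do not define sets. Is Heck's system with $\Delta^1_1$-comprehension also interpretable in $\EA$?
\end{ques}

\end{document}
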